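\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stability and Rigidity of Ellipsoidal Vortex Patches]
{Nonlinear stability and rigidity of ellipsoidal vortex patches in a
quasi-geostrophic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the steady ellipsoidal vortex patches of the three-dimensional
quasi-geostrophic equation in a confining linear background flow are
nonlinearly stable, for arbitrary axis ratios. For axially symmetric confining
potentials, which include one for every cooperative linear shear, we also solve
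the global variational problem: the energy has a unique maximizer up to
translations, and it is a spheroid. In particular, an oblate spheroid maximizes
the Newtonian energy among bodies with the same volume and the same second
moment about its equatorial plane. The global result follows from a rigidity
theorem, proved by comparing a steady patch with its tangent spheroids.
\end{abstract}

\maketitle

\section{Introduction}

We study a rapidly rotating, uniformly stratified, inviscid fluid filling
$\R^3$, in the presence of a linear background flow. In the quasi-geostrophic
approximation, with the vertical coordinate $x_3$ suitably rescaled, the
potential vorticity anomaly $\omega$ obeys
\begin{equation}\label{qg}
\begin{cases}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad
\mathbf v=(\partial_2\Psi,-\partial_1\Psi,0),\\
\Psi=G*\omega-Q,
\end{cases}
\end{equation}
where
\[
G(x)=\frac1{4\pi|x|},\qquad Q(x)=\frac12\,x\cdot Ax,
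\]
and $A$ is a constant symmetric matrix describing the background flow. The entry
$A_{33}$ has no effect on $\mathbf v$, so we are free to choose it.

For bounded, compactly supported initial data, Yudovich's theory \cite{Y}
carries over to \eqref{qg}; see \cite{GHM}. By a solution we mean a function
$\omega(t)$ transported by the volume-preserving flow of its own log-Lipschitz
velocity $\mathbf v$. Such a solution conserves the energy
\begin{equation}\label{F}
F(\omega)=\En(\omega)-\int_{\R^3}Q\,\omega\,dx,\qquad
\En(\omega)=\frac12\int_{\R^3}\omega\,(G*\omega)\,dx .
\end{equation}

The basic explicit solutions of \eqref{qg} are ellipsoidal patches
\cite{ZS,M,MPSZ}. Let $E$ be an ellipsoid centered at the origin, and let $I_E$
be its characteristic function. Then $I_E$ is steady if and only if, for a
suitable value of $A_{33}$,
\begin{equation}\label{steady}
G*I_E-Q\ \text{ is constant on }\partial E;
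\end{equation}
see Lemma \ref{ell}. We always take this value of $A_{33}$.

\begin{definition}
A steady ellipsoid $E$ is \emph{confined} if the matrix $A$ in \eqref{steady} is
positive semidefinite.
\end{definition}

Translations along $\ker A$ are symmetries of \eqref{qg}, so we measure the
distance to $E$ by
\[
\dist_E(\omega)=\inf_{a\in\ker A}\|\omega-I_{E+a}\|_{L^1}.
\]
Our first result is Liapunov stability.

\begin{theorem}\label{T1}
Let $E$ be a confined steady ellipsoid and let $\Lambda\ge1$. There are
$\delta_0,C>0$ with the following property. If $\omega_0$ has compact support,
$0\le\omega_0\le\Lambda$, and
\[
\delta:=\int_{\R^3}(1+Q)\,|\omega_0-I_E|\,dx\le\delta_0,
\]
then the solution of \eqref{qg} with initial datum $\omega_0$ satisfies
$\dist_E(\omega(t))\le C\sqrt\delta$ for all $t\in\R$.
\end{theorem}

\begin{remark}
By Lemma \ref{ell}, $E$ is confined exactly when $Q\ge0$ along its longest axis.
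This holds whenever that axis is horizontal and the horizontal part of $Q$ is
nonnegative, that is, whenever the background flow is elliptic or a shear and
turns in the same sense as the vortex. For example, an ellipsoid with semi-axes
$a_1>a_2$ and $a_3$ along the coordinate axes is steady in exactly one shear
$(-\sigma x_2,0,0)$, and $\sigma>0$. Theorem \ref{T1} applies to it as soon as
$a_3\le a_1$. No closeness to a ball is required, and the support of $\omega_0$
may be arbitrarily large.
\end{remark}

Theorem \ref{T1} holds because $I_E$ is a strict local maximizer of $F$, up to
translations, in the class
\[
\mathcal K_V=\Big\{\omega\ \Big|\ 0\le\omega\le1,\ \int\omega\,dx=V,\
\int Q\,\omega\,dx<\infty\Big\},\qquad V=|E|.
\]
One then asks whether other shapes can solve the Euler--Lagrange equation, or
have larger energy. We answer both questions when $Q$ has an axis of symmetry,
which need not be vertical.

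\begin{theorem}\label{T2}
Let $A\ge0$ have at least two equal eigenvalues. Let $\Omega\subset\R^3$ be a
nonempty bounded open set such that, for some $\mu\in\R$,
\begin{equation}\label{EL}
\Omega=\{G*I_\Omega-Q>\mu\}.
\end{equation}
Then $\Omega$ is an ellipsoid of revolution. It is determined by $A$ and
$|\Omega|$ up to a translation along $\ker A$.
\end{theorem}

\begin{theorem}\label{T3}
Let $A$ be as in Theorem \ref{T2} and let $V>0$. There is a steady spheroid $E$
of volume $V$ such that
\[
F(\omega)\le F(I_E)\qquad\text{for all }\omega\in\mathcal K_V,
\]
with equality if and only if $\omega=I_{E+a}$ for some $a\in\ker A$.
\end{theorem}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\begin{remark}
The shear $(-\sigma x_2-\tau x_3,0,0)$ with $\sigma>0$ corresponds to
$Q=\frac\sigma2(x_2+\frac\tau\sigma x_3)^2$, whose matrix has rank one. Hence in
every such flow the patch of given volume with the largest energy $F$ is an
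oblate spheroid, tilted if $\tau\ne0$.
\end{remark}

\begin{remark}
Every oblate spheroid arises in Theorem \ref{T3} from a matrix of rank one; see
\eqref{bstar}. This gives a sharp inequality. If $E$ is an oblate spheroid
centered at the origin with short axis along $x_3$, then
\[
0\le\omega\le1,\quad\int\omega=|E|,\quad\int x_3^2\,\omega\le\int_Ex_3^2
\qquad\Longrightarrow\qquad\En(\omega)\le\En(I_E),
\]
with equality only for horizontal translates of $I_E$. The same holds for a
prolate spheroid with long axis along $x_3$, with $x_3^2$ replaced by
$x_1^2+x_2^2$ and with vertical translates.
\end{remark}

\begin{remark}
Two cases remain open. We do not prove Theorems \ref{T2} and \ref{T3} when $A$
has three distinct eigenvalues, although Theorem \ref{T1} covers that case. We
also make no claim about ellipsoids that are not confined.
\end{remark}

We now recall earlier work. Ellipsoidal solutions of \eqref{qg} were found by
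Zhmur and Shchepetkin \cite{ZS}, Meacham \cite{M}, and Meacham, Pankratov,
Shchepetkin and Zhmur \cite{MPSZ}. Their linear stability has been studied in
detail, largely numerically, in \cite{M,DSR,MD}. Burton and Nycander \cite{BN}
proved that in a cooperative linear shear the energy attains its maximum among
the stratified rearrangements of a given one-signed vortex. Their theorem does
not identify the maximizer or show that it is isolated, which is what a Liapunov
stability argument for an individual vortex needs; compare \cite{B}. The
stratified rearrangements of $I_E$ lie in $\mathcal K_{|E|}$, so Theorem
\ref{T3} identifies their maximizer when $E$ is the spheroid given there.
Garc\'ia, Hmidi and Mateu \cite{GHM} constructed rotating patches near solids of
revolution. To our knowledge, nonlinear stability of an ellipsoid in a shear
flow has not been proved before.

In the plane, Wan and Pulvirenti \cite{WP} and Tang \cite{Ta} obtained nonlinear
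stability of circular and elliptical patches by replacing a rough perturbation
with a regular one of larger energy. Cao and Wang \cite{CW} carried this out for
concentrated patches in bounded domains, using a superlevel set of the perturbed
stream function. We use this device in Section 3. The second variation at an
ellipsoid is diagonalized by Lam\'e functions, as in Poincar\'e's theory of
figures of equilibrium \cite{P}.

The functional $-F$ is also the potential energy of a self-gravitating liquid in
a harmonic trap. For $A=0$, Theorem \ref{T3} is the classical extremal property
of the ball \cite{Ca}, and Theorem \ref{T2} is due to Fraenkel \cite{Fr}. For
\emph{repulsive} anisotropic Coulomb energies, ellipsoids have been shown to be
minimizers in \cite{MMRSV,CMS}. Those proofs rest on convexity, which makes the
Euler--Lagrange conditions sufficient. Here a convex functional is
\emph{maximized}, and symmetrization gives only reflection and axial symmetry.

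Our proof of Theorem \ref{T2} uses the squares of the two cylindrical
coordinates. In these variables the meridian of a spheroid is a straight
segment, and we must show that the meridian of $\Omega$ has constant slope. Near
the points of largest and smallest slope we compare $\Omega$ with the tangent
spheroid. The two bodies differ by caps and bands on homothetic shells, and the
tangential attraction of these pieces is controlled by a maximum principle in
confocal coordinates.

The rest of the paper is arranged as follows. Section 2 collects facts on
ellipsoids and on the energy. Section 3 treats stability, Section 4 rigidity,
and Section 5 the global maximization problem.

\section{Preliminaries}

Throughout, $c$ and $C$ in estimates are positive constants that may change from
line to line. In Sections 2 and 3 we write $E=DB_1$, where $B_1$ is the unit
ball and $D$ is symmetric and positive definite, with eigenvalues
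$a_1\ge a_2\ge a_3$. Components are taken along the corresponding principal
axes. We put
\[
d=a_1a_2a_3,\qquad \Pi(\tau)=\prod_{i=1}^3(a_i^2+\tau)^{1/2}.
\]

\subsection{Steady Ellipsoids}
The potential of an ellipsoid is quadratic inside it \cite[Chapter 3]{Ch}:
\begin{equation}\label{L}
(G*I_E)(x)=\text{const}-\frac12\sum_iL_ix_i^2\quad\text{on }\overline E,\qquad
L_i=\frac d2\int_0^\infty\frac{d\tau}{(a_i^2+\tau)\Pi(\tau)} .
\end{equation}

\begin{lemma}\label{ell}
The patch $I_E$ is steady if and only if \eqref{steady} holds for some value of
$A_{33}$. In that case $A$ is diagonal in the principal axes of $E$, and its
eigenvalues $A_i$ satisfy
\begin{equation}\label{P}
a_i^2(L_i+A_i)=P,\qquad i=1,2,3,
\end{equation}
for some constant $P$. Moreover, $A\ge0$ if and only if $A_1\ge0$, and then
$G*I_E-Q$ is strictly decreasing along every ray from the origin.
\end{lemma}

\begin{proof}
The velocity is tangent to $\partial E$ exactly when $\Psi$ is constant on each
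horizontal section of $\partial E$. By \eqref{L}, $\Psi(Ds)$ is a constant plus
a quadratic form in $s\in\mathbb S^2$. A quadratic form that is constant on each
circle $\{s\cdot\nu=\text{const}\}$ equals $k_1|s|^2+k_2(s\cdot\nu)^2$. Here
$s\cdot\nu$ is a multiple of the vertical coordinate of $Ds$, so the last term
is removed by changing $A_{33}$. This gives \eqref{steady}, which is equivalent
to \eqref{P}. Since $a_i^2L_i$ is largest for $i=1$, the condition $A_1\ge0$
implies $A\ge0$. Finally, reflection in the plane $x_i=0$ shows that
$\partial_i(G*I_E)<0$ for $x_i>0$.
\end{proof}

\subsection{Ellipsoidal Harmonics}
We use the following classical facts; see \cite[Chapter XXIII]{WW} or \cite{Da}.
Let $a_1>a_2>a_3$, and write $x=(D^2+\tau)^{1/2}s$ with $s\in\mathbb S^2$. For
each $l\ge0$ there are $2l+1$ Lam\'e functions
\[
e(\tau)=\prod_{i=1}^3(a_i^2+\tau)^{k_i}\prod_{j=1}^{N}(\vartheta_j+\tau),\qquad
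k_i\in\{0,\tfrac12\},\quad a_3^2<\vartheta_j<a_1^2,\quad
\sum_ik_i+N=\frac l2,
\]
and an associated orthogonal basis $\{Y_e\}$ of the spherical harmonics of
degree $l$, with two properties. The function $e(\tau)Y_e(s)$ is a harmonic
polynomial in $x$. The function
$e(\tau)Y_e(s)\int_\tau^\infty e^{-2}\Pi^{-1}$ is harmonic outside $E$ and
vanishes at infinity. For $l=1$ one has $e=(a_i^2+\tau)^{1/2}$ and $Y_e=s_i$.

Define an operator on $L^2(\mathbb S^2)$ by
\[
Sh(s)=d\int_{\mathbb S^2}G\big(D(s-s')\big)\,h(s')\,ds' .
\]

\begin{lemma}\label{spec}
The operator $S$ preserves the spherical harmonics of each degree, and
$Ss_i=a_i^2L_is_i$. There is $\lambda_2<a_1^2L_1$ such that
$\langle Sh,h\rangle\le\lambda_2\|h\|_2^2$ whenever $h$ is orthogonal to
$1,s_1,s_2,s_3$.
\end{lemma}

\begin{proof}
First let the axes be distinct. On $\partial E$ the normal derivative is
$2\varrho\,\partial_\tau$ and the area element is $d\varrho^{-1}ds$, where
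$\varrho=|D^{-1}s|^{-1}$. The function
\[
\frac d2\,e(0)\,e(\tau)\,Y_e(s)\int_{\max(\tau,0)}^\infty\frac{dt}{e(t)^2\Pi(t)}
\]
is continuous, harmonic off $\partial E$, and vanishes at infinity. Its normal
derivative jumps by $-\varrho Y_e$. It is therefore the potential of the measure
$d\,Y_e\,ds$ on $\partial E$, so that
\[
SY_e=\Big(\frac d2\int_0^\infty\frac{e(0)^2}{e(t)^2}\frac{dt}{\Pi(t)}\Big)Y_e .
\]
The form of $e$ gives $e(0)^2/e(t)^2\le(a_1^2/(a_1^2+t))^l$. Hence we can take
\[
\lambda_2=\frac d2\int_0^\infty\Big(\frac{a_1^2}{a_1^2+t}\Big)^2\frac{dt}{\Pi(t)}
<a_1^2L_1 .
\]
The case of equal axes follows because $S$, $L_i$ and $\lambda_2$ depend
continuously on $D$.
\end{proof}

\subsection{The Energy}
We have $\En(f)=\frac12\|\nabla G*f\|_2^2\ge0$. Thus, for
$\omega,\omega'\in\mathcal K_V$,
\begin{equation}\label{exp}
F(\omega')-F(\omega)=\int(G*\omega-Q)(\omega'-\omega)\,dx+\En(\omega'-\omega),
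\qquad\En(\omega'-\omega)\ge0 .
\end{equation}
We also record the scaling law
\begin{equation}\label{scal}
F\big(\omega(\cdot/r)\big)=r^5F(\omega),\qquad r>0 .
\end{equation}

For completeness we check that $F$ is conserved. Replace $G$ in \eqref{F} by a
smooth radial approximation $G_\varepsilon$ and differentiate along the flow.
The derivative is $\int\omega\,\mathbf v\cdot\nabla(G_\varepsilon*\omega-Q)$. On
bounded time intervals this converges uniformly to
$\int\omega\,\mathbf v\cdot\nabla\Psi=0$.

\section{Proof of Theorem \ref{T1}}

Let $E$ be confined, put $V=|E|$, and let $\mu$ be the value of
$\Psi_E=G*I_E-Q$ on $\partial E$. By \eqref{L} and \eqref{P},
\begin{equation}\label{rad}
\partial_r\Psi_E(rDs)\big|_{r=1}=-P<0 .
\end{equation}
We first treat radial graphs
$E_h=\{rDs\mid s\in\mathbb S^2,\ 0\le r<1+h(s)\}$.

\begin{lemma}\label{graph}
If $\|h\|_\infty$ is small, $|E_h|=V$, and the barycenter of $E_h$ is orthogonal
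to $\ker A$, then $F(I_E)-F(I_{E_h})\ge c\|h\|_2^2$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\|h\|_\infty\to0$. Put $f=I_{E_h}-I_E$, so that
$\int f=0$. Since $\Psi_E\in C^1$ and $dx=d\,r^2dr\,ds$, \eqref{rad} gives
\[
\int\Psi_Ef\,dx=\int(\Psi_E-\mu)f\,dx=-\frac d2\,(P+o(1))\|h\|_2^2 .
\]
Next,
\[
\En(f)=\frac{d^2}2\iint G_h(s,s')h(s)h(s')\,ds\,ds',\quad
G_h=\int_0^1\!\!\int_0^1G\big(D(rs-r's')\big)r^2r'^2\,dt\,dt',
\]
where $r=1+th(s)$ and $r'=1+t'h(s')$. We have $G_h\le C/|s-s'|$, and
$G_h\to G(D(s-s'))$ uniformly away from the diagonal. Schur's test yields
$\En(f)=\frac d2\langle Sh,h\rangle+o(1)\|h\|_2^2$. By \eqref{exp},
\[
F(I_E)-F(I_{E_h})=\frac d2\langle(P-S)h,h\rangle+o(1)\|h\|_2^2 .
\]

The constraints read $\int((1+h)^3-1)\,ds=0$, and $\int((1+h)^4-1)s_i\,ds=0$
whenever $A_i=0$. So the components of $h$ along $1$ and along these $s_i$ are
$o(1)\|h\|_2$. By Lemma \ref{spec} and \eqref{P}, on each remaining $s_i$ the
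operator $P-S$ equals $a_i^2A_i>0$. On harmonics of degree at least two it is
bounded below by $P-\lambda_2>0$. The lemma follows.
\end{proof}

We pass to general perturbations by the superlevel set replacement of
\cite{WP} and \cite[Lemma 3.1]{CW}, keeping track of the energy gained.

\begin{lemma}\label{coer}
There are $c,\delta_1>0$ such that every $\omega\in\mathcal K_V$ with
$\dist_E(\omega)\le\delta_1$ satisfies
\[
F(I_E)-F(\omega)\ge c\,\dist_E(\omega)^2 .
\]
\end{lemma}

\begin{proof}
After a translation along $\ker A$ we may assume
$\|\omega-I_E\|_{L^1}\le2\delta_1$. Since $|\omega-I_E|\le1$, the difference
between $\Psi=G*\omega-Q$ and $\Psi_E$ tends to zero in $C^1(\R^3)$ as
$\delta_1\to0$. Recall \eqref{rad} and the monotonicity of $\Psi_E$ along rays.
They show that the superlevel sets of $\Psi$ at levels near $\mu$ are radial
graphs, with volume depending continuously on the level. So there is $\mu'$ with
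\[
\{\Psi>\mu'\}=E_h,\qquad|E_h|=V,
\]
and $\mu'\to\mu$, $\|h\|_\infty\to0$ as $\delta_1\to0$. For the same reason,
\begin{equation}\label{layer}
|\{|\Psi-\mu'|<t\}|\le Ct\qquad\text{for }0<t\le t_0,
\end{equation}
with $C$ and $t_0$ independent of $\omega$. A further small translation along
$\ker A$ moves $\omega$ and $E_h$ together and preserves these properties. It
allows us to assume that the barycenter of $E_h$ is orthogonal to $\ker A$.

Let $g=I_{E_h}-\omega$. Then $\int g=0$, and $g$ has the sign of $\Psi-\mu'$. By
\eqref{exp} and \eqref{layer},
\[
F(I_{E_h})-F(\omega)\ge\int|\Psi-\mu'|\,|g|\,dx\ge t\,(\|g\|_{L^1}-Ct),
\qquad0<t\le t_0 .
\]
Taking $t$ to be a small multiple of $\|g\|_{L^1}\le2V$ gives the lower bound
$c\|g\|_{L^1}^2$. We add the estimate of Lemma \ref{graph} and use
$\|I_{E_h}-I_E\|_{L^1}\le C\|h\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\omega'=\min(\omega,1)$. Both $\omega$ and $\omega'$ are transported by the
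flow, so $\|\omega(t)-\omega'(t)\|_{L^1}\le\delta$ and
$\int\omega'(t)=r^3V$, where $r$ is constant and $|r-1|\le C\delta$. We have
$Q\ge0$, $\omega'\le\omega$ and $\|G*\omega\|_\infty\le C$. Conservation of $F$
therefore gives
\[
F(\omega'(t))\ge F(\omega(t))-C\delta=F(\omega_0)-C\delta\ge F(I_E)-C\delta .
\]
The function $\tilde\omega(t,x)=\omega'(t,rx)$ belongs to $\mathcal K_V$, and by
\eqref{scal} it satisfies $F(\tilde\omega(t))\ge F(I_E)-C\delta$. It is
continuous in $t$ with values in $L^1$, and
$\dist_E(\tilde\omega(0))\le C\delta$. By Lemma \ref{coer},
$\dist_E(\tilde\omega(t))\le C\sqrt\delta$ as long as
$\dist_E(\tilde\omega(t))\le\delta_1$. If $\delta_0$ is small, this bound holds
for all $t$ by continuity. Finally,
$\dist_E(\omega(t))\le C\dist_E(\tilde\omega(t))+C\delta$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\Omega$ satisfies \eqref{EL}, and we write
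\[
u=G*I_\Omega,\qquad U=u-Q-\mu,\qquad\Gamma=\partial\Omega .
\]
Note that $U\in C^{1,1/2}_{loc}(\R^3)$.

\subsection{Symmetry and Slope of the Meridian}
We begin with the method of moving planes, in the form used for potentials in
\cite{Fr}.

\begin{lemma}\label{sym}
Translate $\Omega$ along $\ker A$ so that its barycenter is orthogonal to
$\ker A$. Then, for every unit eigenvector $e$ of $A$, the set $\Omega$ is
symmetric about the plane $x\cdot e=0$, and $\partial_eU<0$ for $x\cdot e>0$.
\end{lemma}

\begin{proof}
Let $Ae=\lambda e$ and $H_t=\{x\cdot e>t\}$, and let $x^t$ be the reflection of
$x$ in $\partial H_t$. If $\lambda>0$, consider only $t\ge0$. Call $t$
admissible if the reflection of $\Omega\cap H_t$ lies in $\Omega$ up to a null
set. The admissible $t$ form a closed set containing all large $t$. For such $t$
put $\Sigma_t=\{x\in\Omega\setminus H_t\mid x^t\notin\Omega\}$. Then, for
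$x\in H_t$,
\[
U(x^t)-U(x)=\int_{\Sigma_t}\big(G(x^t-x')-G(x-x')\big)\,dx'
+2\lambda t\,(x\cdot e-t).
\]

Unless $|\Sigma_t|=0$ and $\lambda t=0$, it follows that $U(x^t)>U(x)$ in $H_t$
and $\partial_eU<0$ on $\partial H_t$. In that case every $t'$ near $t$ is
admissible. Otherwise there would be $t_k\to t$ and $x_k\in\Omega\cap H_{t_k}$
with $U(x_k^{t_k})\le0<U(x_k)$, and a limit point of $x_k$ would contradict one
of the two strict inequalities.

Now decrease $t$ from $+\infty$. If $\lambda=0$, we stop at a plane of symmetry
of $\Omega$, which passes through the barycenter. If $\lambda>0$, we reach
$t=0$, and the same argument for $-e$ gives the symmetry.
\end{proof}

If $A$ is a multiple of the identity, Lemma \ref{sym} shows that $\Omega$ is a
ball. Otherwise we use the eigenspaces of $A$ to write
\[
x=(p,q)\in\R^m\times\R^n,\qquad Q=\tfrac12(\alpha X+\sigma Y),\qquad
X=|p|^2,\quad Y=|q|^2,
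\]
where $\sigma>\alpha\ge0$ and $(m,n)$ is $(2,1)$ or $(1,2)$. Coordinates of a
second point $x'$ carry a prime. By Lemma \ref{sym}, $U$ depends only on $(X,Y)$
and is strictly decreasing in each variable. Hence $\nabla U\ne0$ on $\Gamma$,
the surface $\Gamma$ is of class $C^{1,1/2}$, and
\[
\Omega=\{X<X_1,\ Y<H(X)\}
\]
for a continuous decreasing function $H$ with $H(X_1)=0$.

Let $\nu$ be a finite measure invariant under $O(m)\times O(n)$. We regard
$\Phi[\nu]=-2G*\nu$ as a function of $(X,Y)$. For $X,Y>0$,
\begin{equation}\label{ker}
\Phi_X[\nu]=\int\frac{p\cdot(p-p')}{4\pi X|x-x'|^3}\,d\nu(x'),\qquad
\Phi_Y[\nu]=\int\frac{q\cdot(q-q')}{4\pi Y|x-x'|^3}\,d\nu(x') .
\end{equation}
In particular, if $\nu\ge0$, then
\begin{equation}\label{sign}
\Phi_X[\nu]\ge0\ \text{ if }X'\le X\ \nu\text{-a.e.},\qquad
\Phi_Y[\nu]\ge0\ \text{ if }Y'\le Y\ \nu\text{-a.e.}
\end{equation}
We also set
\[
J_\beta[\nu]=\Phi_X[\nu]-\beta\,\Phi_Y[\nu].
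\]
Up to a positive factor, $J_\beta$ is the derivative of $G*\nu$ along the
meridian of $\{\beta X+Y=\text{const}\}$ in the direction of decreasing $X$.

Put $w_1=\Phi_X[I_\Omega]$ and $w_2=\Phi_Y[I_\Omega]$. On
$\Gamma'=\Gamma\cap\{X>0,\ Y>0\}$ the slope of the meridian is
\[
b:=-H'(X)=\frac{w_1+\alpha}{w_2+\sigma}.
\]
Consequently, for every $\beta$,
\begin{equation}\label{bal}
J_\beta[I_\Omega]=b\sigma-\alpha+(b-\beta)\,w_2\qquad\text{on }\Gamma'.
\end{equation}

\begin{lemma}\label{slope}
The functions $w_1,w_2$ are positive and bounded on $\Gamma'$, and
\[
0<\inf_{\Gamma'}b\le\sup_{\Gamma'}b<1 .
\]
\end{lemma}

\begin{proof}
Let $x_1$ be a component of $p$ and $x_3$ a component of $q$, and put
$d\lambda=dS/|\nabla U|$ on $\Gamma$. Then
$\partial_iu=G*(\partial_iU\,\lambda)$ is a single layer potential with H\"older
density on a $C^{1,1/2}$ surface. Such a potential is Lipschitz \cite{Gu}. Since
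$\partial_1u=-x_1w_1$ and $\partial_3u=-x_3w_2$, both $w_1$ and $w_2$ are
bounded.

Let $\bar x'$ be the reflection of $x'$ in the plane $x_1=0$. For $x\in\Gamma$
with $x_1>0$,
\[
x_1w_1=\int_{\{x_1'>0\}}\big(G(x-x')-G(x-\bar x')\big)|\partial_1U|\,d\lambda
\ge c\,x_1\int_{\{x_1'>0\}}x_1'\,|\partial_1U|\,d\lambda .
\]
So $w_1\ge c$, and in the same way $w_2\ge c$. It follows that $b$ is bounded
above and bounded away from zero.

Let $T=x_1\partial_3-x_3\partial_1$ and $\Sigma=\{x_1>0,\ x_3>0\}$. Rotations
commute with convolution by $G$, so $Tu=G*(TU\,\lambda)$. For $x\in\Sigma$ we
obtain
\[
Tu=\int_\Sigma G^{-}\,TU\,d\lambda,\qquad
x_3w_2=\int_\Sigma G^{+}\,|\partial_3U|\,d\lambda .
\]
Here $G^{\pm}(x,x')$ is the sum of $G$ over the four reflections of $x'$, taken
odd in $x_3'$, and even or odd in $x_1'$ according to the sign $\pm$. Writing
$G$ as the time integral of the heat kernel shows that $0\le G^-\le G^+$.

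Let $k=\sup_{\Gamma\cap\Sigma}TU/|\partial_3U|=\sup x_1(b-1)$, which is finite.
Since $TU=Tu-(\sigma-\alpha)x_1x_3$, the assumption $k>0$ would give
\[
TU\le k\,x_3w_2=k\,\frac{w_2}{w_2+\sigma}\,|\partial_3U|
\qquad\text{on }\Gamma\cap\Sigma .
\]
This contradicts the definition of $k$, because $w_2$ is bounded. Hence $k\le0$,
and so $x_1x_3(w_1-w_2)=Tu\le0$ in $\Sigma$. We conclude that
$b\le(w_2+\alpha)/(w_2+\sigma)\le1-c$.
\end{proof}

For $0<\beta<1$, the quantity $J_\beta$ of a solid spheroid
$\{\beta X+Y<\text{const}\}$ is constant on its closure. We denote this constant
by $\beta\gamma(\beta)$. Use \eqref{L} with squared semi-axes $1$ and $\beta$,
and substitute $\beta+\tau=\beta/s^2$. With $z=1-\beta$ this gives
\begin{equation}\label{gam}
\gamma(\beta)=z\int_0^1\frac{s^2(1-s^2)\,ds}{(1-z(1-s^2))^{1+m/2}}
=\begin{cases}
\displaystyle\sum_{k\ge1}\frac{k\,c_k}{2k+3}\,z^k,&m=2,\\[10pt]
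\displaystyle\sum_{k\ge1}\frac{2k}{(2k+1)(2k+3)}\,z^k,&m=1,
\end{cases}
\end{equation}
where $c_k=\int_0^1(1-s^2)^kds=(2k)!!/(2k+1)!!$. Thus $\gamma$ decreases
strictly from $+\infty$ to $0$, and there is a unique $\beta_*\in(0,1)$ with
\begin{equation}\label{bstar}
\gamma(\beta_*)+\frac\alpha{\beta_*}=\sigma .
\end{equation}
We will prove that $b\equiv\beta_*$.

\subsection{The Attraction of a Cap}
Fix $\beta\in(0,1)$ and put $\varphi=\beta X+Y$. For $\ell>0$ let $\nu_\ell$ be
the measure $dS/|\nabla\varphi|$ on the shell $\{\varphi=\ell\}$, so that
$dx=d\nu_\ell\,d\ell$. A \emph{cap} is the restriction of $\nu_\ell$ to a set
$\{X'\le t\}$. A \emph{band} is its restriction to a set $\{X'\ge t\}$.

Each point $x$ with $Y>0$ lies on exactly one spheroid confocal with the shell,
\begin{equation}\label{conf}
\frac X{\ell/\beta+\tau}+\frac Y{\ell+\tau}=1,\qquad\tau>-\ell .
\end{equation}
Its slope is $\beta'=(\ell+\tau)/(\ell/\beta+\tau)\in(0,1)$. We have
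$\beta'>\beta$ if $x$ is outside the shell and $\beta'<\beta$ if $x$ is inside.

\begin{lemma}\label{A}
Let $X,Y>0$ and $\varphi(x)\ne\ell$. Then $J_{\beta'}[\nu](x)\ge0$ for every cap
$\nu$, and $J_{\beta'}[\nu](x)\le0$ for every band $\nu$.
\end{lemma}

\begin{proof}
By approximation, it is enough to prove $J_{\beta'}[\chi\nu_\ell]\ge0$ when
$\chi$ is a smooth nonincreasing function of $X'$ of arbitrary sign. Put
$v=G*(\chi\nu_\ell)$ and $f_0^2=\ell/\beta-\ell$. We use spheroidal coordinates
\[
|p|=\sqrt{f_0^2+|\xi|^2}\,\sin\theta,\qquad q=\xi\cos\theta,\qquad
\xi\in\R^n,\quad0\le\theta\le\pi/2,
\]
so that $|\xi|^2=\ell+\tau$. The function $v$ is radial in $\xi$. It is
continuous, and smooth up to the shell $|\xi|^2=\ell$ from each side. Off the
shell, Laplace's equation reads
\[
\mathcal Lv:=(f_0^2+|\xi|^2)\Delta_\xi v+m\,\xi\cdot\nabla_\xi v
+v_{\theta\theta}+\big((m-1)\cot\theta-(n-1)\tan\theta\big)v_\theta=0 .
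\]
Across the shell the normal derivative of $v$ jumps by $-\chi/|\nabla\varphi|$.
On the shell $|\partial x/\partial|\xi||=|\nabla\varphi|/(2\sqrt\ell)$, so
$\partial v/\partial|\xi|$ jumps by $-\chi/(2\sqrt\ell)$.

The function $g=v_\theta$ is continuous, and vanishes at $\theta=0$, at
$\theta=\pi/2$ and at infinity. Off the shell it satisfies
\[
\mathcal Lg=\Big(\frac{m-1}{\sin^2\theta}+\frac{n-1}{\cos^2\theta}\Big)g .
\]
The jump of $\partial g/\partial|\xi|$ is $-\chi_\theta/(2\sqrt\ell)\ge0$. By the
strong maximum principle, $g$ has no positive maximum off the shell. At a
positive maximum on the shell, Hopf's lemma would make the jump negative. Hence
$g\le0$. Since
$g=-(\ell/\beta+\tau)\sin\theta\cos\theta\,J_{\beta'}[\chi\nu_\ell]$, the proof
is complete.
\end{proof}

In part of the interior of the shell, $\beta'$ can be replaced by $\beta$.

\begin{lemma}\label{B}
Let $\nu$ be the cap $\{X'\le t\}$ on the shell $\{\varphi=\ell\}$, where
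$0<t<\ell/\beta$. Then $J_\beta[\nu]\ge0$ in
$\mathcal D=\{X>t,\ Y\ge0,\ \varphi<\ell\}$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi[\nu]$ and $J=J_\beta[\nu]$. Away from the cap, $\Phi$ is a
smooth function of $(X,Y)$ up to $Y=0$. By \eqref{sign}, $\Phi_X\ge0$ for
$X\ge t$.

\emph{Step 1: the boundary $X=t$.} Let $X=t$, $Y>0$ and $\varphi(x)<\ell$. We
show that $\Phi_Y\le0$, which gives $J\ge0$. As in Newton's proof of the shell
theorem, use polar coordinates centered at $x$. For
$e=(e_p,e_q)\in\mathbb S^2$, the ray $x+re$ meets the shell at the positive root
$r(e)$ of
\[
\varphi(e)r^2+2B(e)r=\ell-\varphi(x),\qquad B(e)=\beta\,p\cdot e_p+q\cdot e_q .
\]
It meets the cap exactly when $r(e)|e_p|^2\le-2p\cdot e_p$. Let $\mathcal C$ be
the set of these directions. By \eqref{ker},
\[
\Phi_Y=-\frac1{8\pi Y}\int_{\mathcal C}
\frac{q\cdot e_q\,de}{\sqrt{B(e)^2+\varphi(e)(\ell-\varphi(x))}} .
\]
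Suppose $e\in\mathcal C$ and $q\cdot e_q<0$, and put $e^*=(e_p,-e_q)$. Then
$B(e^*)>B(e)$, so $r(e^*)<r(e)$ and $e^*\in\mathcal C$. Also
$|B(e^*)|\le|B(e)|$, because $p\cdot e_p\le0$. The contribution of $e^*$
therefore outweighs that of $e$, and $\Phi_Y\le0$.

\emph{Step 2: the boundary $\varphi=\ell$.} Let $\epsilon$ be the distance from
$x\in\mathcal D$ to the shell. As $\epsilon\to0$ we have
$\beta-\beta'=O(\epsilon)$. Moreover $\Phi_Y=O(|\log\epsilon|)$ near the rim of
the cap by \eqref{ker}, and $\Phi_Y$ is bounded elsewhere in $\mathcal D$. By
Lemma \ref{A},
\[
J=J_{\beta'}[\nu]-(\beta-\beta')\Phi_Y\ge-C\epsilon|\log\epsilon| .
\]

\emph{Step 3: no negative minimum.} If the lemma fails, Steps 1 and 2 show that
$J$ has a negative minimum at a point of $\mathcal D$. Laplace's equation is
\begin{equation}\label{lap}
2X\Phi_{XX}+2Y\Phi_{YY}+m\Phi_X+n\Phi_Y=0 .
\end{equation}
Differentiating it in $X$ and in $Y$ gives
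\begin{equation}\label{Jeq}
2XJ_{XX}+2YJ_{YY}+(m+2)J_X+(n+2)J_Y=2(1-\beta)\Phi_{XY}.
\end{equation}
At the minimum, $J_X=0$, $YJ_Y=0$ and $J_Y\ge0$, and the left side of
\eqref{Jeq} is nonnegative. So $\Phi_{XY}\ge0$ there.

On the other hand, the two equalities say that $\Phi_{XX}=\beta\Phi_{XY}$ and
$Y\Phi_{YY}=Y\Phi_{XY}/\beta$. Thus \eqref{lap} becomes
\[
2\Big(\beta X+\frac Y\beta\Big)\Phi_{XY}=-m\Phi_X-n\Phi_Y .
\]
The right side is negative, since $J<0$ means $\beta\Phi_Y>\Phi_X\ge0$. This is
a contradiction.
\end{proof}

\subsection{Comparison with Tangent Spheroids}
For $x\in\Gamma'$ and a given $\beta$, let $E_x=\{\varphi<\varphi(x)\}$. Then
\begin{equation}\label{dec}
J_\beta[I_\Omega](x)=\beta\gamma(\beta)
+J_\beta[I_{\Omega\setminus E_x}](x)-J_\beta[I_{E_x\setminus\Omega}](x).
\end{equation}
We compute the last two terms shell by shell. This is allowed because the
kernels in \eqref{ker} are locally integrable.

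\begin{lemma}\label{up}
We have $\sup_{\Gamma'}b\le\beta_*$.
\end{lemma}

\begin{proof}
Take $\beta=\sup b$, which lies in $(0,1)$, and let $x\in\Gamma'$. The function
$\beta X'+H(X')$ is nondecreasing. So on each shell with $\ell<\varphi(x)$, the
set $E_x\setminus\Omega$ is a cap contained in $\{X'\le X\}$. For such a cap
$\beta'>\beta$, and Lemma \ref{A} and \eqref{sign} give
\[
J_\beta=\frac\beta{\beta'}J_{\beta'}+\Big(1-\frac\beta{\beta'}\Big)\Phi_X\ge0 .
\]
On each shell with $\ell>\varphi(x)$, the set $\Omega\setminus E_x$ is a band
contained in $\{Y'\le Y\}$. For such a band $\beta'<\beta$, and
\[
J_\beta=J_{\beta'}-(\beta-\beta')\Phi_Y\le0 .
\]
By \eqref{dec}, $J_\beta[I_\Omega]\le\beta\gamma(\beta)$ on $\Gamma'$. Now let
$b\to\beta$ in \eqref{bal}, recalling that $w_2$ is bounded. We get
$\sigma\le\gamma(\beta)+\alpha/\beta$, and \eqref{bstar} gives
$\beta\le\beta_*$.
\end{proof}

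In the opposite comparison the inner shells need not contribute with the
favorable sign. The next estimate shows that the resulting loss is smaller than
the available margin.

\begin{lemma}\label{loss}
Let $0<\beta<\beta_*$. There is $\varepsilon>0$ such that, for every $x$ with
$X,Y>0$,
\[
\mathcal I:=\int_R\Big(\frac Y{Y'+\beta\zeta}-1\Big)
\frac{q\cdot(q-q')}{4\pi Y|x-x'|^3}\,dx'
\le\gamma(\beta)-\gamma(\beta_*)-\varepsilon,
\]
where $\zeta=X'-X$ and $R=\{Y-\beta_*\zeta\le Y'\le Y-\beta\zeta\}$.
\end{lemma}

\begin{proof}
By scaling we may take $Y=1$. Put $s=|q'|$ and $\theta=\beta/\beta_*$. On $R$ we
have $s\le1$ and $\beta\zeta=t(1-s^2)$ with $\theta\le t\le1$. The first factor
of the integrand is $N_t^{-1}-1$, where $N_t=t+(1-t)s^2$. Both factors are
nonnegative. Put $\eta=|q-q'|$. We first show that
\begin{equation}\label{Ibd}
\mathcal I\le\int_\theta^1\psi(t)\,\frac{dt}t,\qquad
\psi(t)=\begin{cases}
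\displaystyle\frac14\sum_{k\ge1}c_k(1-t)^k,&m=2,\\[10pt]
\displaystyle\frac14\sum_{k\ge0}\frac{(1-t)^k}{(k+1)(k+2)},&m=1.
\end{cases}
\end{equation}

\emph{The case $m=2$.} Here $q\cdot(q-q')=\eta$. Let $\langle\cdot\rangle$
denote the average over the direction of $p'$, and set
\[
M=X+X'+\eta^2,\qquad W=M^2-4XX'=(\zeta+\eta^2)^2+4X\eta^2 .
\]
Then $\langle|x-x'|^{-2}\rangle=W^{-1/2}$ and
$\langle|x-x'|^{-4}\rangle=MW^{-3/2}$. Also
$W\ge\zeta^2+\eta^2M\ge2\zeta\eta\sqrt M$. By the Cauchy--Schwarz inequality,
\[
\eta\,\langle|x-x'|^{-3}\rangle\le\frac{\eta\sqrt M}W\le\frac1{2\zeta}.
\]
After averaging, $dp'=\pi\,d\zeta$. There are two values $q'=\pm s$, and
$d\zeta/\zeta=dt/t$. Hence
\[
\mathcal I\le\frac14\int_\theta^1\int_0^1(N_t^{-1}-1)\,ds\,\frac{dt}t .
\]
Expanding $N_t^{-1}$ in powers of $1-t$ gives \eqref{Ibd}.

\emph{The case $m=1$.} We bound the first factor by $N_\theta^{-1}-1$, and
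enlarge the range of $p'$ to $|p'|\ge\rho$, where $\rho^2=X+1-s^2$. Define
$\phi_\pm\in(0,\pi/2)$ by $\tan\phi_\pm=(\rho\pm|p|)/\eta$, and put
$f(\eta)=2-\sin\phi_+-\sin\phi_-$. Since $2q\cdot(q-q')=\eta^2+1-s^2$,
\[
\int_{|p'|\ge\rho}\frac{q\cdot(q-q')}{4\pi|x-x'|^3}\,dp'
=\frac1{8\pi}\Big(1+\frac{1-s^2}{\eta^2}\Big)f(\eta).
\]
We integrate this over the angle $\phi$ between $q$ and $q'$. Regard $q'$ as
fixed, and send $q$ to the other end of the chord of the unit circle through $q$
and $q'$. This map replaces $\eta$ by $\eta^*=(1-s^2)/\eta$, and its Jacobian is
$(1-s^2)/\eta^2$. The integral therefore equals
\[
\frac1{8\pi}\int_0^{2\pi}\big(f(\eta)+f(\eta^*)\big)\,d\phi .
\]
Because $\rho^2-X=1-s^2$, replacing $\eta$ by $\eta^*$ turns $\phi_\pm$ into
$\pi/2-\phi_\mp$. So
\[
f(\eta)+f(\eta^*)=4-\sum_\pm(\sin\phi_\pm+\cos\phi_\pm)\le2,
\]
and the integral is at most $1/2$. It follows that
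\[
\mathcal I\le\frac12\int_0^1(N_\theta^{-1}-1)\,s\,ds
=\frac14\sum_{k\ge1}\frac{(1-\theta)^k}{k+1}.
\]
The right side vanishes at $\theta=1$, and applying $-\theta\,d/d\theta$ to it
gives $\psi(\theta)$. This proves \eqref{Ibd}.

\emph{Conclusion.} From \eqref{gam} we compute
\[
-t\gamma'(t)=\begin{cases}
\displaystyle\sum_{k\ge0}\frac{(k^2+6k+2)\,c_k}{(2k+3)(2k+5)}\,(1-t)^k,&m=2,\\[10pt]
\displaystyle\sum_{k\ge0}\frac{2(4k+1)}{(2k+1)(2k+3)(2k+5)}\,(1-t)^k,&m=1.
\end{cases}
\]
Each coefficient is strictly larger than the corresponding coefficient of
$\psi$. For $m=2$ this is clear when $k=0$, and for $k\ge1$ it is the inequality
$8k>7$. For $m=1$ it follows from $4k+1\ge2k+1$ and
$8(k+1)(k+2)>(2k+3)(2k+5)$. Thus $\psi(t)<-t\gamma'(t)$ on $(0,1)$. Since $\psi$
is decreasing,
\[
\int_\theta^1\psi(t)\,\frac{dt}t\le\int_\theta^1\psi(\beta_*t)\,\frac{dt}t
=\int_\beta^{\beta_*}\psi(t)\,\frac{dt}t<\gamma(\beta)-\gamma(\beta_*).
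\]
The gap in the last inequality does not depend on $x$.
\end{proof}

\begin{lemma}\label{down}
We have $\inf_{\Gamma'}b\ge\beta_*$.
\end{lemma}

\begin{proof}
Suppose that $\beta=\inf b<\beta_*$, and let $x\in\Gamma'$. By Lemma
\ref{slope}, $\beta>0$. Now $\beta X'+H(X')$ is nonincreasing. On each shell
with $\ell>\varphi(x)$, the set $\Omega\setminus E_x$ is a cap $\{X'\le t\}$
with $t<X$. Lemma \ref{B} gives
\begin{equation}\label{out}
J_\beta[I_{\Omega\setminus E_x}](x)\ge0 .
\end{equation}

On each shell with $\ell<\varphi(x)$, the set $E_x\setminus\Omega$ is a band
contained in $\{X'\ge X\}$. Since $b\le\beta_*$ by Lemma \ref{up}, this band
lies in the region $R$ of Lemma \ref{loss}. Put $\kappa=\beta'/\beta-1>0$. By
Lemma \ref{A}, the band satisfies
\[
J_\beta=J_{\beta'}+\beta\kappa\,\Phi_Y\le\beta\kappa\,\Phi_Y .
\]

To bound $\kappa$, let $\delta=\varphi(x)-\ell$. Multiplying \eqref{conf} by
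$\ell+\tau$ gives $\beta'X+Y=\ell+\tau$, that is, $\tau=\delta+\kappa\beta X$.
The definition of $\beta'$ gives $\kappa\ell=(1-\beta')\tau\le\tau$. Therefore
$\kappa(\ell-\beta X)\le\delta$. For $x'$ in the band we have
$\ell-\beta X=Y'+\beta\zeta=Y-\delta$, so
\[
\kappa\le\frac Y{Y'+\beta\zeta}-1 .
\]
The kernel of $\Phi_Y$ is nonnegative on $R$. Integrating over the shells, we
find $J_\beta[I_{E_x\setminus\Omega}](x)\le\beta\mathcal I$.

Together with \eqref{dec}, \eqref{out} and Lemma \ref{loss}, this yields
\[
J_\beta[I_\Omega]\ge\beta\big(\gamma(\beta_*)+\varepsilon\big)
\qquad\text{on }\Gamma'.
\]
Letting $b\to\beta$ in \eqref{bal} and using \eqref{bstar}, we arrive at
\[
\sigma-\frac\alpha\beta\ge\sigma-\frac\alpha{\beta_*}+\varepsilon .
\]
This is impossible, because $\alpha\ge0$ and $\beta<\beta_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The isotropic case was settled after Lemma \ref{sym}. Otherwise, Lemmas \ref{up}
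and \ref{down} give $H'\equiv-\beta_*$. Hence, after the translation made in
Lemma \ref{sym}, $\Omega=\{\beta_*X+Y<\ell\}$. The number $\beta_*$ is
determined by $A$ through \eqref{bstar}, and $\ell$ is determined by the volume.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We show that maximizers exist and that each of them satisfies \eqref{EL}. We use
coordinates in which $A$ is diagonal.

\begin{lemma}\label{ex}
If $A\ge0$, then $F$ attains its maximum on $\mathcal K_V$.
\end{lemma}

\begin{proof}
The energy is bounded above, because $\|G*\omega\|_\infty\le C\|\omega\|_{L^1}^{2/3}$
when $0\le\omega\le1$. Let $\omega_k$ be a maximizing sequence. Steiner
symmetrization in a coordinate direction does not decrease $\En$, by Riesz's
inequality \cite[Chapter 3]{LL}, and does not increase $\int Q\omega$. So we may
assume that $\omega_k$ is even and nonincreasing in each $|x_i|$.

If $|x_i|>r$, the mass of $\omega_k$ in $B_r(x)$ is then at most
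$Vr/(|x_i|-r)$. Hence
\[
(G*\omega_k)(x)\le C\Big(\frac{Vr}{|x_i|-r}\Big)^{2/3}+\frac V{4\pi r},
\]
and $G*\omega_k\to0$ at infinity uniformly in $k$. Pass to a subsequence
converging weakly star to some $\omega$. The potentials converge uniformly, so
$\En(\omega_k)\to\En(\omega)$. By lower semicontinuity of $\int Q\omega$, we get
$F(\omega)\ge\sup_{\mathcal K_V}F$. Also $\int\omega\le V$.

If $A$ is positive definite, the bound on $\int Q\omega_k$ prevents loss of
mass. If $A$ is singular, then $\sup_{\mathcal K_V}F>0$. Indeed, take a cylinder
of volume $V$ and large length $l$ along a direction in $\ker A$. It has
$\En\ge c\,l^{-1}\log l$ and $\int Q\le Cl^{-1}$. So if $\int\omega<V$, a
dilation of $\omega$ would belong to $\mathcal K_V$ and, by \eqref{scal}, would
have energy above the supremum. Thus $\omega\in\mathcal K_V$ in both cases.
\end{proof}

\begin{lemma}\label{bath}
Every maximizer has the form $I_\Omega$, where $\Omega$ is a bounded open set
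satisfying \eqref{EL}.
\end{lemma}

\begin{proof}
Let $\omega$ be a maximizer and put $\Psi=G*\omega-Q$. By \eqref{exp}, $\omega$
maximizes $\int\Psi\omega'$ over $\omega'\in\mathcal K_V$.

If $A$ is positive definite, all superlevel sets of $\Psi$ are bounded. If $A$
is singular, the sets $\{\Psi>\mu\}$ with $\mu>0$ are bounded, while
$\{\Psi>0\}$ has infinite measure because $G*\omega\ge c/(1+|x|)$. In both cases
there is $\mu$ such that $\{\Psi\ge\mu\}$ is bounded and
\[
|\{\Psi>\mu\}|\le V\le|\{\Psi\ge\mu\}| .
\]
By the bathtub principle \cite[Theorem 1.14]{LL}, $\omega=1$ on $\{\Psi>\mu\}$
and $\omega=0$ on $\{\Psi<\mu\}$. Almost everywhere on $\{\Psi=\mu\}$ we have
$0=-\Delta\Psi=\omega+\operatorname{tr}A$, so $\omega=0$ there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A maximizer exists by Lemma \ref{ex}. By Lemma \ref{bath} and Theorem \ref{T2},
every maximizer is a translate along $\ker A$ of one and the same spheroid $E$,
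which satisfies \eqref{steady}. All these translates have the same energy.
\end{proof}

\end{document}
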